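\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\de}{\delta}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof of the Liu--Montgomery theorem on clique subdivisions in $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Montgomery proved that, for fixed $t\ge s\ge 2$, average degree $d$ in a $K_{s,t}$-free graph forces a subdivision of a clique of order $\Omega(d^{\frac12\frac{s}{s-1}})$, which settled a conjecture of Mader on $C_4$-free graphs. We give a short, self-contained proof of this theorem with an explicit constant. All the paths of the subdivision are chosen at once, at random, from distributions which maximise a quadratic function. No case distinction on the density or the maximum degree is needed.
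\end{abstract}

\section{Introduction}

A \emph{$K_k$-subdivision} consists of $k$ \emph{core} vertices and a path between each two of them, such that no internal vertex of a path is a core vertex or lies on another of the paths. Mader~\cite{M67} showed in 1967 that a large enough average degree forces a $K_k$-subdivision. The right order of magnitude, $k^2$, was established by Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}.

The quadratic bound is needed for complete bipartite graphs, and in 1999 Mader~\cite{M99} conjectured that a linear bound suffices for graphs without a $4$-cycle. K\"uhn and Osthus~\cite{KO} came within a polylogarithmic factor of this, and Balogh, Liu and Sharifzadeh~\cite{BLS} proved the analogue for $6$-cycles. Liu and Montgomery~\cite{LM} then confirmed the conjecture as a special case of the following theorem.

\begin{theorem}[Liu and Montgomery]\label{main}
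Let $t\ge s\ge 2$ be integers. There is $c=c(s,t)>0$ such that, if $G$ is $K_{s,t}$-free and has average degree $d>0$, then $G$ has a $K_k$-subdivision for some $k\ge cd^{\frac12\frac{s}{s-1}}$.
\end{theorem}

Their proof passes to a sublinear expander and adds the paths one at a time. It protects the surroundings of the core vertices by one of three constructions, according to whether the expander has many vertices of high degree, is dense, or is sparse. This is the proof to which the surveys~\cite{Let,Mon} refer, and later work on balanced subdivisions~\cite{HJYY} builds on the same methods.

Here we prove Theorem~\ref{main} by a single argument, with $c=1/(2\cdot 10^6(s+t^{1/s}))$. The proof relies on no result from the literature. It uses only one consequence of the absence of $K_{s,t}$, and so gives a more general statement.

\begin{theorem}\label{general}
Let $k\ge 1$ be an integer, let $\de\ge k$ and let $m=10^5k^2$. Suppose that $G$ has average degree at least $6\de$ and satisfies the following condition.
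\begin{itemize}
\item[$(*)$] For each set $B$ of at most $m$ vertices, fewer than $k$ vertices of $G$ have at least $\de$ neighbours in $B$.
\end{itemize}
Then $G$ contains a $K_k$-subdivision.
\end{theorem}

\noindent Every graph satisfies $(*)$ when $\de>m$, so Theorem~\ref{general} also contains the quadratic bound of~\cite{BT,KS}.

The main step, Lemma~\ref{lem-disjoint}, reduces finding many disjoint paths to finding each path separately with small weight, under one vertex weighting of small $\ell^2$-norm. The closest work in method is that of Chang, Cheng, Wang and Wei~\cite{CCWW}. They find subdivisions of transitive tournaments in digraphs by selecting disjoint paths from families whose vertex frequencies have small $\ell^2$-norm. The duality between vertex weightings and quadratic congestion was used for graphs with an excluded minor by Biswal, Lee and Rao~\cite{BLR}, and a related criterion for disjoint representatives is due to Aharoni, Berger and Meshulam~\cite{ABM}. We also adapt arguments of Mader~\cite{M72} and of He and Schramm~\cite{HS}, and the proof of the local lemma~\cite{EL}. These debts are described where they arise.

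Section~\ref{sec-prelim} reduces both theorems to three lemmas, which are proved in Sections~\ref{sec-expander}--\ref{sec-disjoint}.

\medskip

\noindent\textbf{Notation:} Graphs are finite, simple and non-empty, and $G$ has $|G|$ vertices and $e(G)$ edges. A \emph{weighting} of a finite set $V$ is a function $w:V\to[0,\infty)$. We write $\|w\|^2=\sum_{x\in V}w(x)^2$, and the \emph{weight} of $F\subseteq V$ is $w(F)=\sum_{x\in F}w(x)$. A path may consist of one vertex, and its weight is that of its vertex set, ends included.

\section{Preliminaries}\label{sec-prelim}

\subsection{Graph expansion}

We use a polynomial variant of the sublinear expansion of Koml\'os and Szemer\'edi~\cite{KS}. A \emph{separation} of a graph $H$ is a pair $(X,Y)$ with $X\cup Y=V(H)$ such that each edge lies within $X$ or within $Y$. Given an integer $m\ge1$, let
\[
g(x)=m^{1/3}x^{2/3}.
\]
This function is increasing and concave, with $g(m)=m$ and $xg'(x)=\frac23g(x)$.

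\begin{defn}
A graph is an \emph{$m$-expander} if each of its separations $(X,Y)$ with $m\le|X|\le|Y|$ satisfies $|X\cap Y|\ge g(|X|)/9$.
\end{defn}

\subsection{Neighbourhoods in $K_{s,t}$-free graphs}

Condition $(*)$ comes from the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Fix $t\ge s\ge2$ and let $C=10^5(s+t^{1/s})$. Note that $2-2/s\ge1$.

\begin{prop}\label{prop-kst}
If $m=10^5k^2$ and $\de>Ck^{2-2/s}$, then every $K_{s,t}$-free graph satisfies~$(*)$.
\end{prop}

\begin{proof}
Suppose that $|A|=k$, $|B|\le m$, and each vertex of $A$ has at least $\de$ neighbours in $B$. The two sets may overlap. For $b\in B$, let $x_b=\max\{|N(b)\cap A|-s,0\}$. Then $b$ is a common neighbour of at least $x_b^s$ ordered $s$-tuples of distinct vertices of $A$. Each such tuple has fewer than $t$ common neighbours, so $\sum_{b\in B}x_b^s\le tk^s$. By H\"older's inequality,
\[
k\de\le\sum_{b\in B}|N(b)\cap A|\le sm+\sum_{b\in B}x_b\le sm+m^{1-1/s}t^{1/s}k.
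\]
Dividing by $k$ gives $\de\le Ck^{2-2/s}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{general}]
Let $c=1/(20C)$ and $x=2cd^{\frac12\frac{s}{s-1}}$. If $x<1$, a single vertex is a large enough subdivision. Otherwise, let $k=\lfloor x\rfloor\ge x/2$ and $\de=d/6$. Then $k^{2-2/s}\le 2cd$, so $k\le Ck^{2-2/s}\le d/10<\de$. Now apply Proposition~\ref{prop-kst} and Theorem~\ref{general}.
\end{proof}

\subsection{Division of the proof of Theorem~\ref{general} into three lemmas}

The first lemma provides an expander.

\begin{lemma}\label{lem-expander}
Let $m\ge1$ be an integer and let $\de>0$. Suppose that $G$ has average degree at least $6\de$, while each subgraph of $G$ with at most $m$ vertices has average degree less than $2\de$. Then $G$ contains an $m$-expander with minimum degree at least $2\de$.
\end{lemma}

The second finds one path of small weight. Its bound does not depend on the order of the expander.

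\begin{lemma}\label{lem-light}
Let $H$ be an $m$-expander and let $w$ be a weighting of $V(H)$. If $A,B\subseteq V(H)$ each have at least $m$ vertices, then some path from $A$ to $B$ has weight at most $36\|w\|/\sqrt m$.
\end{lemma}

The third turns small weight into disjointness. It holds for arbitrary families of sets, including empty families.

\begin{lemma}\label{lem-disjoint}
Let $\cF_1,\ldots,\cF_q$ be families of subsets of a finite set $V$. There is a weighting $w$ of $V$ with $\|w\|^2\le4q$ and the following property. If $I$ is the set of indices $i$ for which $\cF_i$ has a member of weight less than $1$, then there are pairwise disjoint sets $F_i\in\cF_i$, $i\in I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
By $(*)$, a subgraph of $G$ with $b\le m$ vertices has fewer than $k$ vertices of degree at least $\de$, so its degrees sum to less than $kb+\de b\le2\de b$. Hence, by Lemma~\ref{lem-expander}, $G$ contains an $m$-expander $H$ with minimum degree at least $2\de\ge2k$. We work in $H$, which also satisfies $(*)$.

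Let $U$ be any set of $2k$ vertices. For each pair $\{u,v\}\subseteq U$, let $\cF_{uv}$ consist of the vertex sets of the paths in $H-U$ from a neighbour of $u$ to a neighbour of $v$. Apply Lemma~\ref{lem-disjoint} to these families to get a weighting $w$ of $V(H)\setminus U$, and extend it by giving each vertex of $U$ weight $1$. Then
\[
\|w\|^2\le4\binom{2k}{2}+2k\le8k^2.
\]
It is enough to find a set $U'\subseteq U$ of size $k$ such that $\cF_{uv}$ has a member of weight less than $1$ for each pair $\{u,v\}\subseteq U'$. Indeed, Lemma~\ref{lem-disjoint} then gives disjoint paths in $H-U$ for these pairs, and joining their ends to $U'$ gives a $K_k$-subdivision.

Call a vertex \emph{heavy} if its weight exceeds $1/3$, and \emph{light} otherwise. There are at most $9\|w\|^2\le m$ heavy vertices, so by $(*)$ fewer than $k$ vertices have $\de$ or more heavy neighbours. We can therefore choose $U'\subseteq U$ of size $k$ so that each $u\in U'$ has at least $\de\ge k$ light neighbours. Let $T_u$ be the set of vertices adjacent to a light neighbour of $u$. Each light neighbour of $u$ has at least $2\de$ neighbours in $T_u$, so $|T_u|>m$ by $(*)$.

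Let $u,v\in U'$ be distinct. By Lemma~\ref{lem-light}, there is a path $P$ from $T_u$ to $T_v$ of weight at most $36\sqrt{8/10^5}<1/3$. Its ends are adjacent to light neighbours $u'$ of $u$ and $v'$ of $v$, respectively. The set $V(P)\cup\{u',v'\}$ contains a path from $u'$ to $v'$. It has weight less than $1$, and so avoids $U$. Thus $\cF_{uv}$ has a member of weight less than $1$, as required.
\end{proof}

\section{Constructing an expander}\label{sec-expander}

We follow Mader's argument~\cite{M72} for finding a highly connected subgraph, with a multiple of $g$ in place of the constant term in his bound on the number of edges.

\begin{proof}[Proof of Lemma~\ref{lem-expander}]
Let $f(x)=\de(3x-g(x))$, so that $f(m)=2\de m$ and $f'(x)\ge2\de$ for $x\ge m$. Choose a subgraph $H$ of $G$ with as few vertices as possible subject to
\[
|H|\ge m\qquad\text{and}\qquad e(H)\ge f(|H|).
\]
This is possible, since $G$ itself satisfies both conditions. Let $n=|H|$. If $n=m$, then $H$ has average degree at least $4\de$, contrary to the hypothesis. So $n>m$, and by minimality each vertex $v$ of $H$ has degree
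\[
e(H)-e(H-v)>f(n)-f(n-1)\ge2\de.
\]

Let $(X,Y)$ be a separation of $H$ whose sizes $x=|X|$ and $y=|Y|$ satisfy $m\le x\le y$. If $y=n$, then $|X\cap Y|=x\ge g(x)$. Otherwise, minimality gives
\[
f(n)\le e(H)\le e(H[X])+e(H[Y])<f(x)+f(y).
\]
As $|X\cap Y|=x+y-n$, this rearranges to $3|X\cap Y|>g(x)+g(y)-g(n)$. By concavity,
\[
g(n)-g(y)\le(n-y)g'(y)\le xg'(x)=\tfrac23g(x).
\]
Therefore $|X\cap Y|>g(x)/9$.
\end{proof}

\section{Constructing a path of small weight}\label{sec-light}

Each weighted ball around $A$ defines a separation, and we integrate the expansion property over the radius. This is a finite version of the isoperimetric bound of He and Schramm~\cite{HS} on vertex extremal length.

\begin{proof}[Proof of Lemma~\ref{lem-light}]
Let $R>0$ be any real number such that no path from $A$ to $B$ has weight less than $R$. It suffices to show that $R\le36\|w\|/\sqrt m$.

For each vertex $x$, let $b(x)$ be the least weight of a path from $A$ to $x$, and let $a(x)=b(x)-w(x)$. Both are $\infty$ if there is no such path. Then $a=0$ on $A$ and $b\ge R$ on $B$. Moreover, $a(y)\le b(x)$ for each edge $xy$, since a path to $x$ either passes through $y$ or can be extended to $y$. For $0\le r\le R$, let
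\[
X_r=\{x:a(x)\le r\},\qquad Y_r=\{x:b(x)\ge r\},\qquad S_r=X_r\cap Y_r.
\]
If $x\notin Y_r$, then $x$ and all its neighbours lie in $X_r$, so $(X_r,Y_r)$ is a separation. As $A\subseteq X_r$ and $B\subseteq Y_r$, both sides have at least $m$ vertices. Whichever side is smaller, expansion gives
\begin{equation}\label{eq-sep}
\frac19\le\frac{|S_r|}{g(|X_r|)}+\frac{|S_r|}{g(|Y_r|)}.
\end{equation}

List the vertices as $x_1,\ldots,x_n$ with $a(x_i)$ non-decreasing. The values of $r$ with $x_i\in S_r$ lie in an interval of length $w(x_i)$, and for each of them $|X_r|\ge\max\{i,m\}$. Hence, by the Cauchy--Schwarz inequality,
\[
\int_0^R\frac{|S_r|}{g(|X_r|)}\,dr
\le\sum_{i=1}^n\frac{w(x_i)}{g(\max\{i,m\})}
\le\|w\|\left(\frac{m}{g(m)^2}+\int_m^\infty\frac{dz}{g(z)^2}\right)^{1/2}
=\frac{2\|w\|}{\sqrt m},
\]
as the two terms in the bracket equal $1/m$ and $3/m$. Listing the vertices with $b(x_i)$ non-increasing gives the same bound with $Y_r$ in place of $X_r$. Integrating~\eqref{eq-sep} now yields $R/9\le4\|w\|/\sqrt m$.
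\end{proof}

\section{Constructing disjoint paths}\label{sec-disjoint}

We first choose the sets fractionally, with a quadratic penalty for the load on each element. The weighting will be a multiple of the optimal load. We then round this choice using the induction behind the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}, a lemma which was applied to random paths in expanders by Broder, Frieze and Upfal~\cite{BFU}. The rounding step is a weighted form of a known criterion for independent transversals; see Wanless and Wood~\cite{WW} and Kang and Kelly~\cite{KK}.

\begin{proof}[Proof of Lemma~\ref{lem-disjoint}]
Consider numbers $p_i(F)\ge0$, for $1\le i\le q$ and $F\in\cF_i$, such that $\sum_{F\in\cF_i}p_i(F)\le1$ for each $i$. Define the \emph{load} on $x\in V$ by
\[
L(x)=\sum_{i=1}^q\ \sum_{F\in\cF_i:\,x\in F}p_i(F).
\]
By compactness, we may choose these numbers to maximise
\[
\Phi=\sum_{i,F}p_i(F)-2\sum_{x\in V}L(x)^2.
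\]
Let $w=4L$, and let $I$ be as in the statement. The partial derivative of $\Phi$ with respect to $p_i(F)$ is $1-w(F)$, which has two consequences.
\begin{itemize}
\item[(i)] If $p_i(F)>0$, then $w(F)\le1$. Otherwise, slightly decreasing $p_i(F)$ would increase $\Phi$.
\item[(ii)] If $i\in I$, then $\sum_{F\in\cF_i}p_i(F)=1$. Otherwise, slightly increasing $p_i(F)$ for a set $F\in\cF_i$ with $w(F)<1$ would increase $\Phi$.
\end{itemize}
From (i) we get the required bound
\[
\|w\|^2=4\sum_{x\in V}L(x)w(x)=4\sum_{i,F}p_i(F)w(F)\le4q.
\]

By (ii), we can choose independent random sets $F_i\in\cF_i$, $i\in I$, where $F_i$ has distribution $p_i$. The expected number of these sets which meet a fixed set $F$ is at most $\sum_{x\in F}L(x)=w(F)/4$. Conditioning on $F_i$ and using (i), we therefore have
\begin{equation}\label{eq-meet}
\sum_{j\in I\setminus\{i\}}\Pr(F_i\cap F_j\ne\emptyset)\le\frac14\qquad\text{for each }i\in I.
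\end{equation}

For $J\subseteq I$, let $\pi(J)$ be the probability that the sets $F_j$, $j\in J$, are pairwise disjoint, so that $\pi(\emptyset)=1$. We show by induction on $|J|$ that
\begin{equation}\label{eq-half}
\pi(J\cup\{i\})\ge\pi(J)/2\qquad\text{for each }i\in I\setminus J.
\end{equation}
If the sets indexed by $J$ are pairwise disjoint but those indexed by $J\cup\{i\}$ are not, then for some $j\in J$ the set $F_i$ meets $F_j$ and the sets indexed by $J\setminus\{j\}$ are pairwise disjoint. For fixed $j$, these last two events are independent. Thus
\[
\pi(J)-\pi(J\cup\{i\})\le\sum_{j\in J}\Pr(F_i\cap F_j\ne\emptyset)\,\pi(J\setminus\{j\})\le\frac14\cdot2\pi(J).
\]
The second inequality is trivial if $J=\emptyset$. Otherwise it follows from~\eqref{eq-meet} and the induction hypothesis $\pi(J\setminus\{j\})\le2\pi(J)$. This proves~\eqref{eq-half}. Hence $\pi(I)\ge2^{-|I|}>0$, so some outcome consists of pairwise disjoint sets.
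\end{proof}

\section{Concluding remarks}

For $s=2$, the proof gives a constant $c(2,t)$ of order $t^{-1/2}$, and this order is best possible. Indeed, for fixed $t\ge2$, F\"uredi~\cite{Fur} constructed $n$-vertex $K_{2,t}$-free graphs with average degree $(1+o(1))\sqrt{(t-1)n}$. Take a spanning bipartite subgraph with at least half of the edges, and let $d$ be its average degree. In a $K_k$-subdivision in this subgraph, each pair of core vertices on the same side needs its own internal vertex, so $k=O(\sqrt n)=O(d/\sqrt t)$.

Once the expander has been found, condition $(*)$ is needed only for the first two steps away from a core vertex. Some such condition is necessary. The blown-up random regular graphs described in the introduction of~\cite{LM} show that Theorem~\ref{general} fails if $(*)$ is weakened to the absence of small dense subgraphs assumed in Lemma~\ref{lem-expander}.

\end{document}
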